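\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Remark}{Remark}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\fp{\mathfrak p}
\DeclareMathOperator{\dist}{dist}
\title{Interior degenerate/singular parabolic equations in nondivergence form in higher dimensions: the critical integrability for null controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t-a\Delta u-\lambda u/b=h\chi_\omega$ in a bounded domain of $\R^n$, $n\ge3$, with Dirichlet or Neumann conditions. The coefficients are only measurable, and no geometric condition is imposed on the interior set where they degenerate. For $n=3,4$ we prove null controllability, in any time and from any open set, when $1/a\in L^p$ with $p>n-1$ and $1/(ab)\in L^{p_0}$ with $p_0>n/2$. For every $p<n-1$ the statement is false. For $n\ge5$ it holds when $p>3(n-2)/2$. The main step is a three-ball inequality for $|\Delta U|\le V|U|$, whose growth exponent in $\|V\|_{L^p}$ is optimal, in every dimension $n\ge 3$, for $(n+1)/2\le p\le(n+2)/2$.
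\end{abstract}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{linear}
\begin{cases}
u_t-a(x)\Delta u-\dfrac{\lambda}{b(x)}u=h(t,x)\chi_\omega(x), &(t,x)\in (0,T)\times\Omega,\\
\mathcal Bu=0,&(t,x)\in(0,T)\times\partial\Omega,\\
u(0,x)=u_0(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge3$, is a smooth bounded connected open set, $\omega\subset\Omega$ is open and nonempty, and $\lambda\in\R$. The boundary operator is $\mathcal Bu=u$ or $\mathcal Bu=\partial_\nu u$. The state space is $\cH:=L^2_{1/a}(\Omega)$, and we write
\[
\|u\|^2:=\int_\Omega\frac{|u|^2}{a}\,dx,\qquad \|u\|_\omega^2:=\int_\omega\frac{|u|^2}{a}\,dx .
\]
We work under the following assumptions.

\begin{Hypothesis}\label{H1}
The functions $a,b$ are measurable, $a$ is bounded, and $a>0$, $b\ne0$ a.e. There are finite $p,p_0>n/2$ such that $1/a\in L^p(\Omega)$ and $1/(ab)\in L^{p_0}(\Omega)$. Both $1/a$ and $1/(ab)$ are bounded near $\partial\Omega$.
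\end{Hypothesis}

\begin{Hypothesis}\label{H2}
Hypothesis \ref{H1} holds with $p>\max\{n-1,\frac32(n-2)\}$.
\end{Hypothesis}

For $n=3,4$ the last condition is $p>n-1$. A model case is $a=\dist(x,\Sigma)^{K}$, with $\Sigma\subset\Omega$ a compact submanifold of dimension $k$; then $1/a\in L^p$ exactly when $Kp<n-k$. The hypotheses also allow nowhere continuous coefficients, and degeneracy points that are dense in a subdomain. Problem \eqref{linear} is \emph{null controllable} at time $T$ if for every $u_0\in\cH$ some $h\in L^2(0,T;\cH)$ gives $u(T)=0$.

Our starting point is the work of Fragnelli \cite{F}, who studies \eqref{linear} for $n=1$ by Carleman estimates. There $a$ and $b$ are absolutely continuous, vanish at one interior point, and satisfy inequalities such as $(x-x_0)a'\le K_1a$; see also \cite{FM,CFM}. In dimension one such structure is not needed. Alessandrini and Escauriaza \cite{AE} treat bounded measurable coefficients. The result of Martin, Rosier and Rouchon \cite{MRR} covers $u_t=au_{xx}$ as soon as $1/a\in L^p$ for some $p>1$.

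In higher dimensions, the results we know prescribe where and how the coefficients are irregular. They cover Lipschitz coefficients \cite{BM}, jumps across a smooth interface \cite{LRR}, degeneracy at the boundary \cite{CMV} or at one interior point \cite{YGZ}, and inverse-square potentials \cite{E}. We ask which integrability of $1/a$ is enough by itself. Scaling, the range $K_1<2$ in \cite{F}, and the unique continuation theorem of \cite{JK} all suggest $p>n/2$. This guess turns out to be wrong, and we prove two results.
\begin{itemize}
\item Under Hypothesis \ref{H2}, problem \eqref{linear} is null controllable at every time and from every $\omega$ (Theorem \ref{obs}).
\item If $\omega$ is not dense, then for every $p<n-1$ there is a Lipschitz $a$ with $1/a\in L^p$ for which null controllability fails at every time (Theorem \ref{sharp}).
\end{itemize}
Thus \emph{the critical exponent is $n-1$ in dimensions three and four}. In particular, in these dimensions, the threshold for $a=\dist(x,\Sigma)^K$ with $\Sigma$ a circle is $K=1$.

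The positive result rests on quantitative unique continuation for $|\Delta U|\le V|U|$. For bounded $V$ the constant in the three-ball inequality grows like $\exp(C\|V\|_\infty^{2/3})$, and this is optimal for complex or vector valued solutions \cite{Me,BK,DZZ}. For $V\in L^p$, bounds of the form $\exp(C\|V\|_p^\gamma)$ were obtained in \cite{DZ,DET,CET}. The best exponent we know of, from \cite{DET,CET}, is $4p/(6p-3n+2)$ for $p\ge n$. It is less than $1$ only for $p>(3n-2)/2$, that is, $p>7/2$ in dimension three. Theorem \ref{three} gives, for $p\ge(n+1)/2$, every exponent greater than
\begin{equation}\label{gamma}
\gamma(p):=\max\Big\{\frac{p}{2p-n+1},\ \frac{4p}{3(2p-n+2)}\Big\}.
\end{equation}
The first term is the larger one for $p\le(n+2)/2$, and in this range $\gamma(p)$ cannot be lowered. We always have $\gamma(p)>2/3$, and $\gamma(p)<1$ exactly when $p$ is as in Hypothesis \ref{H2}.

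The new point in the proof is that the Carleman weight is chosen by the solution. We place nearly $\tau$ mutually repelling points so as to maximize an energy that contains $\log|U|+\tau x_1$, as one does for weighted Fekete points. Each point maximizes $e^{\phi}|U|$ for a pseudoconvex weight $\phi$ generated by the other points. This forces $V$ to be large near the point, by an amount that increases with $|\nabla\phi|$. An individual gradient may be small, but the repulsive forces cancel in pairs, so the average of the gradients is exactly $\tau e_1$.

Several ingredients come from earlier work. Adapting the weight to the solution and summing over disjoint concentration sets is Wolff's idea \cite{W}, used quantitatively in \cite{CET}. Weights with many poles appear in \cite{DF}, and the perturbation of a weight near its critical points in \cite{Bu}. The norms of Section \ref{secC} are those of \cite{HT,H}. The last step is the Lebeau--Robbiano method \cite{LR} in the form given by Miller \cite{Mi}.

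Section \ref{secP} contains two local estimates, and Section \ref{secW} treats well-posedness. We prove the three-ball inequality in Section \ref{secT} and observability in Section \ref{secO}. Section \ref{secS} gives the counterexamples and lists what remains open.

We write $B_r$ for the ball of radius $r$ centred at $0$, and $\|\cdot\|_q$ for unweighted $L^q$ norms. The letters $c,C$ denote positive constants that may change at each occurrence. Vector valued functions take values in a Euclidean space $\R^d$, and no constant depends on $d$.

\section{Preliminary results}\label{secP}

\subsection{A Carleman estimate with linear weight}\label{secC}
The operator $P:=e^{x_1}\Delta e^{-x_1}$ has symbol $\fp(\xi)=1-|\xi|^2-2i\xi_1$. For $R\ge8$ we introduce the dual norms
\[
\|v\|_\pm^2:=\int_{\R^n}\big(|\fp(\xi)|+R^{-1}\big)^{\pm1}|\hat v(\xi)|^2d\xi ,
\]
where the Fourier transform is unitary. Note that
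\begin{equation}\label{symb}
|\fp(\xi)|+R^{-1}\ge cR^{-1}(1+|\xi|^2).
\end{equation}
We also set $s(p):=\max\{0,1-\frac{n+2}{2p}\}$.

\begin{Lemma}\label{carl}
Let $n/2<p<\infty$ and $v,w\in H^1(\R^n;\R^d)$. With constants independent of $R$:
\begin{enumerate}
\item if $v$ is supported in $\overline B_R$, then $\|v\|_+\le C\|Pv\|_-$;
\item $\int|V||v||w|\,dx\le CR^{s(p)}(\log R)^2\|V\|_p\|v\|_+\|w\|_+$ for all $V\in L^p(\R^n)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} The Cauchy--Schwarz inequality in $x_1$ gives $\int_{|\xi_1|\le1/(2R)}|\hat v|^2\le\frac1\pi\|v\|_2^2$. Hence $\|v\|_2^2\le2\int_{|\fp|\ge1/R}|\hat v|^2$, and
\[
\|v\|_+^2\le\int_{|\fp|\ge1/R}|\fp||\hat v|^2+\frac2R\|v\|_2^2\le5\int_{|\fp|\ge1/R}|\fp||\hat v|^2\le10\|Pv\|_-^2 .
\]

{\bf 2.} Let $\frac1q=\frac12-\frac1{2p}$, so that $2<q<q_0:=\frac{2n}{n-2}$. By H\"older's inequality it is enough to prove
\[
\|v\|_q\le CR^{s(p)/2}\log R\,\|v\|_+ .
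\]
Since $q\ge2$, Minkowski's inequality reduces this to scalar $v$.

Where $|\fp|>1/4$ we have $|\fp|\ge c(1+|\xi|^2)$, so Sobolev's inequality handles these frequencies. We split the remaining ones into at most $C\log R$ pieces $v_\delta$, with $\delta$ dyadic in $[1/R,1/4]$, such that $|\fp|\le\delta$ and $|\fp|+R^{-1}\ge\delta/2$ on the support of $\hat v_\delta$. On this support $|\xi_1|\le\delta$ and $||\xi'|-1|\le2\delta$, where $\xi=(\xi_1,\xi')$.

The Stein--Tomas theorem in $\R^{n-1}$ \cite[Ch.~IX]{St} states that $\|\widehat{f\,d\sigma}\|_{q_0}\le C\|f\|_{L^2(S^{n-2})}$. Integrating in the radius gives $\|g\|_{q_0}\le C\delta^{1/2}\|g\|_2$ when $\hat g$ is supported in $||\xi'|-1|\le2\delta$. Together with Bernstein's inequality in $x_1$, this yields $\|v_\delta\|_{q_0}\le C\delta^{\frac12+\frac1n}\|v_\delta\|_2$. Interpolating with $L^2$,
\[
\|v_\delta\|_q\le C\delta^{\frac{n+2}{4p}}\|v_\delta\|_2\le C\delta^{\frac{n+2}{4p}-\frac12}\|v\|_+\le CR^{s(p)/2}\|v\|_+ .
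\]
We conclude by summing over $\delta$.
\end{proof}

\subsection{Contact points}
Here and in Section \ref{secT} we fix exponents with
\[
\frac n2<p_0\le\frac{n+1}2\le p<\infty .
\]
We write $s=s(p)$ and note that $s(p_0)=0$. We consider $\R^d$-valued functions $U\in W^{2,p_0}_{\rm loc}$ such that
\begin{equation}\label{ineq}
|\Delta U|\le(V+W)|U|,\qquad 0\le V\in L^p,\quad0\le W\in L^{p_0}.
\end{equation}
Such functions are continuous and belong to $H^1_{\rm loc}$. We call a symmetric matrix \emph{$\kappa$-positive} if its trace on every two-dimensional subspace is at least $\kappa$.

\begin{Lemma}\label{contact}
For every $C_0\ge1$ there is $M_0=M_0(n,p,p_0,C_0)$ with the following property. Let $M\ge M_0$, $B=B(x_*,r)$ and $\kappa=M^3/r^2$. Let $\phi\in C^3(\overline B)$, put $G:=|\nabla\phi(x_*)|+1/r$, and assume that
\begin{enumerate}
\item $D^2\phi(x_*)$ is $\kappa$-positive;
\item $|D^2\phi|\le C_0\kappa$ and $|D^3\phi|\le C_0\kappa/(Mr)$ in $B$;
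\item $Gr\le e^{\sqrt M}$.
\end{enumerate}
If $U$ satisfies \eqref{ineq} near $\overline B$, and $e^\phi|U|$ attains a positive maximum over $\overline B$ at $x_*$, then
\begin{equation}\label{mass}
G^{\frac np-2}(Gr)^s\|V\|_{L^p(B)}+G^{\frac n{p_0}-2}\|W\|_{L^{p_0}(B)}\ge M^{-4}.
\end{equation}
\end{Lemma}
\begin{proof}
The statement is invariant under translations and dilations, so let $x_*=0$, $r=1$ and $\kappa=M^3$. Constants may depend on $C_0$, and $M$ is large.

\emph{Step 1: moving to a point where the gradient is large.} The largest eigenvalue of $D^2\phi(0)$ is at least $\kappa/2$. Let $e$ be a corresponding unit eigenvector with $\partial_e\phi(0)\ge0$, and put
\[
\psi(x):=\phi(x)+\frac\kappa{16}e\cdot x-\frac\kappa8|x|^2 .
\]
Let $z$ maximize $e^\psi|U|$ over $\overline B$. Then
\[
e^{\psi(z)}|U(z)|\ge e^{\phi(0)}|U(0)|\ge e^{\phi(z)}|U(z)|,
\]
so $U(z)\ne0$ and $\psi(z)\ge\phi(z)$. The last inequality means $e\cdot z\ge2|z|^2$. In particular $|z|\le1/2$ and $e\cdot z\ge0$. By Taylor's formula,
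\[
\partial_e\psi(z)\ge\frac\kappa2e\cdot z-\frac{C\kappa}M+\frac\kappa{16}-\frac\kappa4e\cdot z\ge\frac\kappa{32}.
\]
Put $k:=\nabla\psi(z)$ and $g:=|k|$. Since $|k-\nabla\phi(0)|\le C\kappa$, we have
\begin{equation}\label{g}
g\ge\kappa/32,\qquad cG\le g\le CM^3G .
\end{equation}
Moreover $H:=D^2\psi(z)$ is $(\kappa/3)$-positive and $|H|\le C\kappa$.

\emph{Step 2: making the weight convex by a conformal map.} Let $\nu:=k/g$, and define
\[
t:=H\nu\cdot\nu-\frac\kappa6,\qquad w:=H\nu-(H\nu\cdot\nu)\nu,\qquad\beta:=\frac{t\nu+w}{2g}.
\]
Then $g|\beta|\le C\kappa$ and $|\beta|\le C$. The map
\[
\Phi(y):=z+J(y)\big(y+|y|^2\beta\big),\qquad J(y):=\big(1+2\beta\cdot y+|\beta|^2|y|^2\big)^{-1},
\]
is a composition of inversions and translations, with conformal factor $J$. For $|y|\le1/M$ we have $\Phi(y)\in B$, $J(y)=1+O(1/M)$ and
\[
\Phi(y)=z+y+|y|^2\beta-2(\beta\cdot y)y+O(|\beta|^2|y|^3).
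\]
Therefore $\psi(\Phi(y))=\psi(z)+k\cdot y+Q(y)+O(\kappa|y|^3)$, where
\[
Q(y)=\tfrac12Hy\cdot y+(k\cdot\beta)|y|^2-2(\beta\cdot y)(k\cdot y).
\]
Write $y=\sigma\nu+y'$ with $y'\perp\nu$. The mixed terms cancel, and
\[
2Q(y)=(H\nu\cdot\nu-t)\sigma^2+Hy'\cdot y'+t|y'|^2\ge\frac\kappa6|y|^2 ,
\]
because $H$ is $(\kappa/3)$-positive. Hence
\[
\psi(\Phi(y))\ge\psi(z)+k\cdot y+\frac{\kappa}{16}|y|^2\qquad\text{for }|y|\le1/M .
\]

Rotate the $y$ coordinates so that $\nu=e_1$. Set $R:=g/M$ and
\[
U_1(x):=\frac{J(x/g)^{\frac{n-2}2}\,U(\Phi(x/g))}{|U(z)|},\qquad x\in B_R .
\]
By \eqref{g}, $M^2/32\le R\le CM^2G\le e^{2\sqrt M}$. By Kelvin's formula, $U_1$ satisfies \eqref{ineq} in $B_R$ with potentials $V_1,W_1$ such that
\begin{equation}\label{V1}
\|V_1\|_p\le Cg^{\frac np-2}\|V\|_{L^p(B)},\qquad\|W_1\|_{p_0}\le Cg^{\frac n{p_0}-2}\|W\|_{L^{p_0}(B)} .
\end{equation}
The maximality of $z$ gives
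\begin{equation}\label{gauss}
|U_1(0)|=1,\qquad e^{x_1}|U_1(x)|\le2\exp\Big(-\frac{M|x|^2}{16R^2}\Big).
\end{equation}

\emph{Step 3: the Carleman estimate.} Suppose that
\begin{equation}\label{small}
(\log R)^2\big(R^s\|V_1\|_p+\|W_1\|_{p_0}\big)\le c_0 ,
\end{equation}
with $c_0$ small and independent of $M$. Take $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_{R/2}$, and first and second derivatives bounded by $C$. For $v:=\chi e^{x_1}U_1$ we have $Pv=f+E$, where $|f|\le(V_1+W_1)|v|$ and
\[
E=2\,{\rm div}\big(e^{x_1}U_1\nabla\chi\big)-e^{x_1}U_1(\Delta\chi+2\partial_1\chi).
\]
By Lemma \ref{carl}.2 and duality, $\|f\|_-\le Cc_0\|v\|_+$. By \eqref{symb} and \eqref{gauss}, $\|E\|_-\le CR^{(n+1)/2}e^{-M/64}$. For small $c_0$, Lemma \ref{carl}.1 then gives
\[
\|v\|_2\le R^{1/2}\|v\|_+\le CR^{\frac{n+2}2}e^{-M/64}\le e^{-M/100}.
\]
On the other hand $|U_1|\le C$ in $B_1$. Since $p,p_0>n/2$, Green's representation formula yields
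\[
1=|U_1(0)|\le C\int_{B_1}|U_1|\,dx+C\int_{B_1}|x|^{2-n}|\Delta U_1|\,dx\le C\|v\|_2+Cc_0 .
\]
This is impossible for $c_0$ small and $M$ large, so \eqref{small} is false.

Finally, we use \eqref{g}, \eqref{V1}, $(\log R)^2\le4M$ and $R^s\le CM^2G^s$. They show that the left side of \eqref{mass} is at least $cM^{-3}\ge M^{-4}$.
\end{proof}

\section{Well-posedness}\label{secW}
Let $\cK:=H^1_0(\Omega)$ for Dirichlet conditions and $\cK:=H^1(\Omega)$ for Neumann conditions. Set
\[
\mathfrak a(u,v):=\int_\Omega\nabla u\cdot\nabla v\,dx-\lambda\int_\Omega\frac{uv}{ab}\,dx,\qquad u,v\in\cK .
\]

\begin{Proposition}\label{wp}
Assume Hypothesis \ref{H1}. The form $\mathfrak a$ defines a self-adjoint operator $A=-a\Delta-\lambda/b$ in $\cH$, which is bounded below and has compact resolvent. For $u_0\in\cH$ and $h\in L^2(0,T;\cH)$, problem \eqref{linear} has a unique weak solution in $C([0,T];\cH)\cap L^2(0,T;\cK)$.
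\end{Proposition}
\begin{proof}
For $q>n/2$, the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\int_\Omega|F|u^2dx\le C\|F\|_q\|u\|_{H^1}^{n/q}\|u\|_2^{2-n/q}.
\end{equation}
Taking $F=1/a$ and using Rellich's theorem, we see that the dense embedding $\cK\subset\cH$ is compact. Taking $F=1/(ab)$ and using $\|u\|_2\le C\|u\|$, we find $c_*\ge0$ such that
\begin{equation}\label{coerc}
\tfrac12\|u\|_{H^1}^2\le\mathfrak a(u,u)+c_*\|u\|^2\le C\|u\|_{H^1}^2 .
\end{equation}
The assertions now follow from the theory of closed symmetric forms.
\end{proof}

We shall use the De Giorgi--Moser bound in the following form. If $U$ satisfies \eqref{ineq} in an open set $O$, and $O'\Subset O$, then
\begin{equation}\label{moser}
\sup_{O'}|U|\le C\big(1+\|V+W\|_{p_0}\big)^C\|U\|_{L^2(O)} .
\end{equation}
This is the usual estimate for the subsolution $|U|$, applied on balls so small that the rescaled potential has norm at most one. By standard elliptic regularity, the eigenfunctions of $A$ belong to $W^{2,\min\{p,p_0\}}_{\rm loc}(\Omega)$ and are of class $H^2$ near $\partial\Omega$.

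\section{Three-ball estimates}\label{secT}
This section proves the main estimate of the paper.

\begin{Theorem}\label{three}
Let $\gamma>\gamma(p)$, with $\gamma(p)$ as in \eqref{gamma}, and let $\theta=1/41$. Every bounded solution $U$ of \eqref{ineq} in $B_4$ satisfies
\begin{equation}\label{3b}
\sup_{B_2}|U|\le\exp\big(C(1+\|V\|_p)^\gamma\big)\Big(\sup_{B_1}|U|\Big)^\theta\Big(\sup_{B_4}|U|\Big)^{1-\theta}.
\end{equation}
The constant $C$ depends only on $n,p,p_0,\gamma$ and on a bound for $\|W\|_{p_0}$.
\end{Theorem}

\subsection{Proof of Theorem \ref{three}}
Let $D:=\{x:\ |x|\le2,\ x_1\ge3/10\}$. We first prove the following result.

\begin{Lemma}\label{cap}
Let $U$ satisfy \eqref{ineq} near $D$, and let $x^0=te_1$ with $1/2\le t\le1$. There is $\tau_0=C(1+\|V\|_p)^\gamma$, with $C$ as in Theorem \ref{three}, such that for all $\tau\ge\tau_0$
\begin{equation}\label{capeq}
|U(x^0)|\le e^{-\tau/20}\max_D|U|+e^{2\tau}\max_{D\cap\{|x|\ge1\}}|U| .
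\end{equation}
\end{Lemma}
\begin{proof}
Fix $\ve>0$ small in terms of $n,p,p_0,\gamma$. By the choice of $\tau_0$, we may assume that $\tau$ is as large as we wish and that
\begin{equation}\label{Vtau}
\|V\|_p\le\tau^{1/\gamma}\le\tau^{3/2}.
\end{equation}
Suppose that \eqref{capeq} fails; in particular $U(x^0)\ne0$. Set
\[
M:=\tau^\ve,\qquad\ell:=\tau^{-n-2},\qquad m:=\ve^{-2}M^5\ell^{-\ve},\qquad N:=\Big\lfloor\frac\tau{40m}\Big\rfloor ,
\]
and
\[
\varrho(x):=(\ell^2+|x|^2)^{1/2},\qquad \Gamma(x):=\varrho(x)^\ve .
\]
Then $m=\ve^{-2}\tau^{(n+7)\ve}$, and
\[
D^2\Gamma=\ve\varrho^{\ve-2}\Big(I-(2-\ve)\frac{x\otimes x}{\varrho^2}\Big).
\]
Hence $D^2\Gamma$ is $(\ve^2\varrho^{\ve-2})$-positive. Also $|D^i\Gamma|\le C\varrho^{\ve-i}$ for $i\le3$.

\emph{Step 1: the extremal configuration.} The function
\[
\mathcal E(y_1,\dots,y_N):=\sum_{j=1}^N\big(\log|U(y_j)|+\tau\,e_1\cdot y_j\big)+m\sum_{i<j}\Gamma(y_i-y_j)
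\]
is upper semicontinuous on $D^N$ and finite at $(x^0,\dots,x^0)$. Fix a maximum point $(y_1,\dots,y_N)$, and let
\[
\phi_j(x):=\tau x_1+m\sum_{i\ne j}\Gamma(x-y_i).
\]
Varying one point at a time, we see that $e^{\phi_j}|U|$ attains a positive maximum over $D$ at $y_j$. Since $\nabla\Gamma$ is odd,
\begin{equation}\label{newton}
\sum_{j=1}^N\nabla\phi_j(y_j)=N\tau e_1 .
\end{equation}

For $x,y\in D$ we have $\varrho(x-y)\le5$ and $\Gamma(x-y)\le2$. Thus $0\le\phi_j-\tau x_1\le\tau/20$ on $D$. Comparing $y_j$ with $x^0$ gives
\[
\log|U(x^0)|\le\log|U(y_j)|+\tau\Big(e_1\cdot y_j+\frac1{20}-\frac12\Big).
\]
If $e_1\cdot y_j\le2/5$, or if $|y_j|\ge1$, this implies \eqref{capeq}. So every $y_j$ lies at distance at least $1/10$ from $\partial D$.

\emph{Step 2: the potential is large near each point.} Put $\varrho_{ij}:=\varrho(y_i-y_j)$ and
\[
\kappa_j:=\ve^2m\sum_{i\ne j}\varrho_{ij}^{\ve-2},\qquad r_j:=\Big(\frac{M^3}{\kappa_j}\Big)^{1/2},\qquad G_j:=|\nabla\phi_j(y_j)|+\frac1{r_j}.
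\]
Since $\varrho_{ij}\le5$, we have $\kappa_j\ge c\tau$. Since $\varrho_{ij}\ge\ell$, we have $\kappa_j\ge M^5\varrho_{ij}^{-2}$ for each $i\ne j$. Consequently
\begin{equation}\label{radii}
r_j\le M^2\tau^{-1/2}\le\tau^{-1/3},\qquad r_j\le\varrho_{ij}/M\quad(i\ne j).
\end{equation}
In particular the closure of $B^j:=B(y_j,r_j)$ lies in $D$.

We check the assumptions of Lemma \ref{contact} for $\phi_j$ on $B^j$. The matrix $D^2\phi_j(y_j)$ is $\kappa_j$-positive. On $B^j$ the function $\varrho(x-y_i)$ is comparable to $\varrho_{ij}$ for each $i\neq j$. By \eqref{radii} it follows that
\[
|D^2\phi_j|\le C_0\kappa_j,\qquad|D^3\phi_j|\le Cm\sum_{i\ne j}\varrho_{ij}^{\ve-3}\le\frac{C_0\kappa_j}{Mr_j},
\]
with $C_0=C_0(n,\ve)$. Lastly, $G_jr_j\le\tau^{n+4}\le e^{\sqrt M}$.

Thus \eqref{mass} holds for every $j$. As $G_j\ge\tau^{1/3}$ and $p_0>n/2$, the term containing $W$ is at most $\frac12M^{-4}$ when $\ve$ is small. We obtain
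\begin{equation}\label{each}
\int_{B^j}V^pdx\ge2^{-p}M^{-4p}\,G_j^{\alpha}\,r_j^{-sp},
\end{equation}
where
\[
\alpha:=2p-n-sp=\min\Big\{2p-n,\ p-\frac n2+1\Big\}\ge1 .
\]

\emph{Step 3: the balls are disjoint.} Suppose that $|y_i-y_j|<\ell$ for some $i\ne j$. Then $r_j\le\ell$ by \eqref{radii}. We use \eqref{each}, $G_j\ge1/r_j$ and $2-\frac np\ge\frac2{n+1}$ to get
\[
\|V\|_p\ge\tfrac12M^{-4}\ell^{-2/(n+1)}\ge\tau^2,
\]
which contradicts \eqref{Vtau}. Hence $\varrho_{ij}\le\sqrt2\,|y_i-y_j|$ for all $i\ne j$, and the balls $B^j$ are disjoint by \eqref{radii}.

\emph{Step 4: conclusion.} By \eqref{newton}, $\sum_jG_j\ge N\tau$. Since $\alpha\ge1$, Jensen's inequality gives $\sum_jG_j^\alpha\ge N\tau^\alpha$. Summing \eqref{each} over $j$ and using \eqref{radii}, we find
\[
\|V\|_p^p\ge cM^{-6p}\tau^{sp/2}N\tau^\alpha\ge c\,\tau^{1+\alpha+sp/2-(6p+n+7)\ve}.
\]
A direct computation shows that $1+\alpha+sp/2=p/\gamma(p)$, which is greater than $p/\gamma$. For $\ve$ small and $\tau$ large this contradicts \eqref{Vtau}.
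\end{proof}

We can now prove Theorem \ref{three}. The Kelvin transform $|x|^{2-n}U(x/|x|^2)$ satisfies \eqref{ineq} near $D$, with potentials whose norms are at most a constant times the original ones. Apply Lemma \ref{cap} to it and to all its rotations. With $S_r:=\sup_{B_r}|U|$, this gives
\[
S_2\le C\big(e^{-\tau/20}S_4+e^{2\tau}S_1\big)\qquad\text{for all }\tau\ge\tau_0 .
\]
If $S_1>0$, the choice $\tau=\tau_0+\frac{20}{41}\log(S_4/S_1)$ yields \eqref{3b}. If $S_1=0$, let $\tau\to\infty$.\qed

\section{Applications to observability inequality}\label{secO}
The adjoint of \eqref{linear} is the problem
\begin{equation}\label{adj}
\begin{cases}
v_t+a\Delta v+\dfrac\lambda bv=0,&(t,x)\in(0,T)\times\Omega,\\
\mathcal Bv=0,&(t,x)\in(0,T)\times\partial\Omega,\\
v(T)=v_T\in\cH .
\end{cases}
\end{equation}

\begin{Theorem}\label{obs}
Assume Hypothesis \ref{H2} and let $\gamma(p)<\gamma<1$. There is $C>0$ such that, for all $T\in(0,1]$, every solution of \eqref{adj} satisfies
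\begin{equation}\label{obseq}
\int_\Omega\frac{v^2(0,x)}{a}\,dx\le\exp\big(CT^{-\gamma/(1-\gamma)}\big)\int_0^T\!\!\int_\omega\frac{v^2}a\,dx\,dt .
\end{equation}
Consequently \eqref{linear} is null controllable at every time $T>0$.
\end{Theorem}

\subsection{Proof of Theorem \ref{obs}}
Null controllability follows from \eqref{obseq} by the usual duality argument, so we prove \eqref{obseq}. Lowering $p_0$, we may assume $p_0\le(n+1)/2$. We replace $A$ by $A+c_*$, with $c_*$ as in \eqref{coerc}; this only affects the constant in \eqref{obseq}. Then $A$ is positive and
\[
Au=-a(\Delta u+W_0u),\qquad W_0:=\frac{\lambda}{ab}-\frac{c_*}a\in L^{p_0}(\Omega).
\]
For $\Lambda\ge1$, let $E_\Lambda$ be the span of the eigenfunctions of $A$ with eigenvalue at most $\Lambda$.

\begin{Lemma}\label{powers}
There is $C_1>0$ such that, for all $\Lambda\ge1$ and $f\in E_\Lambda$,
\[
\|f\|\le e^{C_1\Lambda^\gamma}\Big(\sum_{k\ge0}\|f_k\|_\omega^2\Big)^{1/2},\qquad f_k:=\Big(\frac A{2\Lambda}\Big)^kf .
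\]
\end{Lemma}
\begin{proof}
Let $U:=(f_k)_{k\ge0}$. Expanding $f$ in eigenfunctions shows that $U$ takes values in a finite-dimensional subspace of $\ell^2$. We have $-\Delta f_k=W_0f_k+(2\Lambda/a)f_{k+1}$, and the shift on $\ell^2$ has norm one. Hence $U$ satisfies \eqref{ineq} in $\Omega$ with
\[
V=2\Lambda/a,\qquad W=|W_0| .
\]

We first deal with the boundary. Choose nonempty open sets $\Omega_0\Subset\Omega_1\Subset\Omega$ such that $1/a$ and $W_0$ are bounded outside $\Omega_0$. We apply the global Carleman estimate for the heat operator \cite[Ch.~I, Lemma 1.2]{FI} (see also \cite{FGGP} for Neumann conditions) to functions independent of $t$. For all large $\sigma$ it provides a weight $\varpi_\sigma(x)$, with $e^{-C\sigma}\le\varpi_\sigma\le e^{C\sigma}$, such that
\[
\sigma^3\int_\Omega\varpi_\sigma|w|^2dx\le C\int_\Omega\varpi_\sigma|\Delta w|^2dx
\]
whenever $w\in H^2(\Omega)$, $\mathcal Bw=0$ and $w=0$ in $\Omega_0$.

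Take $w=\chi U$, where $\chi$ is smooth, vanishes near $\overline\Omega_0$, and equals $1$ outside a compact subset of $\Omega_1$. Then
\[
|\Delta w|\le C\Lambda|w|+C(|U|+|\nabla U|)\mathbf 1_{{\rm supp}\nabla\chi}.
\]
We absorb the first term by choosing $\sigma=C\Lambda^{2/3}$, and we estimate $\nabla U$ by Caccioppoli's inequality. The result is
\begin{equation}\label{bdry}
\|U\|_{L^2(\Omega)}\le e^{C\Lambda^{2/3}}\|U\|_{L^2(\Omega_1)} .
\end{equation}

Next we cover $\overline\Omega_1$ by finitely many chains of balls that start from a ball compactly contained in $\omega$. The chains do not depend on $\Lambda$. Iterating Theorem \ref{three} along them and using \eqref{moser}, we obtain a fixed $\theta'\in(0,1)$ such that
\[
\|U\|_{L^2(\Omega_1)}\le e^{C\Lambda^\gamma}\|U\|_{L^2(\omega)}^{\theta'}\|U\|_{L^2(\Omega)}^{1-\theta'} .
\]
Since $\gamma>2/3$, this and \eqref{bdry} give $\|U\|_{L^2(\Omega)}\le e^{C\Lambda^\gamma}\|U\|_{L^2(\omega)}$.

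Finally, \eqref{coerc} gives $\|f\|_{H^1}^2\le2\Lambda\|f\|^2$. By \eqref{GN} with $F=1/a$, it follows that $\|f\|\le C\Lambda^C\|f\|_2\le C\Lambda^C\|U\|_{L^2(\Omega)}$. As $a$ is bounded, the lemma follows.
\end{proof}

\begin{Lemma}\label{low}
There is $C_2>0$ such that, for all $\Lambda\ge1$ and $f\in E_\Lambda$,
\[
\|f\|^2\le e^{C_2\Lambda^\gamma}\int_0^{C_2\Lambda^{\gamma-1}}\|e^{-tA}f\|_\omega^2\,dt .
\]
\end{Lemma}
\begin{proof}
Let $N:=\lceil L\Lambda^\gamma\rceil$, with $L$ a large constant, and set
\[
F(z):=e^{-zNA/\Lambda}f=\sum_{k\ge0}c_kz^k,\qquad c_k=\frac{(-2N)^k}{k!}f_k .
\]
Since $\|f_k\|\le2^{-k}\|f\|$, we have $\|c_k\|\le N^k\|f\|/k!$. For $k\le N$ we also have $\|f_k\|_\omega\le\|c_k\|_\omega$.

Expansion in Legendre polynomials shows that the coefficients of a Hilbert-valued polynomial of degree at most $D\ge1$ are bounded by $C_3^D$ times its $L^2(0,1)$ norm. Here $C_3\geq1$ is an absolute constant. We apply this to the Taylor polynomial of $F$ of degree $D=L_0N$. The remainder on $[0,1]$ is at most $2(e/L_0)^D\|f\|$. Thus, if the integer $L_0$ is at least $e^2C_3$,
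\[
\|f_k\|_\omega\le C_3^D\Big(\int_0^1\|F(z)\|_\omega^2dz\Big)^{1/2}+2e^{-N}\|f\|\qquad(k\le N).
\]
We insert this in Lemma \ref{powers}, and use $\|f_k\|\le2^{-k}\|f\|$ for $k>N$. The terms containing $\|f\|$ on the right side add up to at most $Ce^{C_1\Lambda^\gamma}2^{-N}\|f\|$. They can be absorbed if $L$ is large. The change of variable $t=zN/\Lambda$ completes the proof.
\end{proof}

We now conclude as in \cite{LR,Mi}. Put $\varsigma:=\gamma/(1-\gamma)$ and $L:=2^{\varsigma+1}C_2+2$. For $0<T\le1$, define $\Lambda=\Lambda(T)\ge1$ by $\Lambda T=L\Lambda^\gamma$. Then $\Lambda^\gamma=(L/T)^\varsigma$ and $C_2\Lambda^{\gamma-1}\le T/2$.

Let $f\in\cH$, and write $f=f'+f''$ with $f'\in E_\Lambda$ and $f''\perp E_\Lambda$. We apply Lemma \ref{low} to $e^{-TA/2}f'$, and use $\|e^{-tA}f''\|^2\le e^{-\Lambda T}\|f\|^2$ for $t\ge T/2$. This gives
\[
\|e^{-TA}f\|^2\le3e^{C_2\Lambda^\gamma}\Big(\int_0^T\|e^{-tA}f\|_\omega^2dt+e^{-L\Lambda^\gamma}\|f\|^2\Big).
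\]
Let $\eta(T):=\frac13\exp(-C_2(L/T)^\varsigma)$. By the choice of $L$ we have $e^{-L\Lambda^\gamma}\le\eta(T/2)$, so
\[
\eta(T)\|e^{-TA}f\|^2-\eta(T/2)\|f\|^2\le\int_0^T\|e^{-tA}f\|_\omega^2dt .
\]
Apply this inequality on each interval $(2^{-i-1}T,2^{-i}T)$, $i\ge0$, and add the results. The sum telescopes and gives
\[
\eta(T/2)\|e^{-TA}f\|^2\le\int_0^T\|e^{-tA}f\|_\omega^2dt .
\]
After reversing time, this is \eqref{obseq}.\qed

\section{Sharpness of the exponents}\label{secS}
Both counterexamples come from eigenfunctions that are guided by a circle. As in the negative results of \cite{BCG}, they concentrate faster than they dissipate.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item Let $\omega$ be not dense in $\Omega$, and let $\lambda=0$. There is a circle $\Sigma\subset\Omega$ such that, for $a=\dist(x,\Sigma)^K$ and $1<K<2(n-1)/n$, problem \eqref{linear} is not null controllable at any time. For each $p<n-1$, one has $1/a\in L^p(\Omega)$ when $K$ is close enough to $1$.
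\item Let $p\ge(n+1)/2$. If $\gamma<p/(2p-n+1)$, then \eqref{3b} fails for every choice of $C$ and $\theta\in(0,1)$, even with $W=0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Write $x=(r\cos\vartheta,r\sin\vartheta,x'')$, and let $\Sigma=\{r=3/2,\ x''=0\}$. Take $a=\dist(x,\Sigma)^K$ with $0<K<2(n-1)/n$. Then $1/a\in L^p(B_5)$ exactly when $Kp<n-1$, and this includes some $p>n/2$.

For $j\in\mathbb N$, let $H_j$ consist of the functions in $H_0^1(B_5)$ of the form $f(r,x'')e^{ij\vartheta}$. Let $u_j$ minimize $\int|\nabla u|^2$ over $H_j$ under the constraint $\int|u|^2/a=1$, and let $\mu_j$ be the minimum. Since $a$ is invariant under rotations in $\vartheta$,
\[
-a\Delta u_j=\mu_ju_j\quad\text{in }B_5 .
\]
Testing with a bump $f$ of width $1/j$ centred at $(3/2,0)$ gives $\mu_j\le Cj^{2-K}$. Also $\int|\nabla u|^2\ge\frac{j^2}{25}\int|u|^2$ for all $u\in H_j$.

Let $\mathcal T:=\{\dist(x,\Sigma)<1/3\}$. Choose a smooth $\zeta:\R^n\to[0,1]$, invariant under rotations in $\vartheta$, which vanishes near $\Sigma$ and equals $1$ outside $\mathcal T$. Put $\eta:=e^{\delta j\zeta}$. For $\delta$ small and $j$ large,
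\[
\int|\nabla(\eta u_j)|^2=\mu_j\int\frac{|\eta u_j|^2}a+\int|\nabla\eta|^2|u_j|^2\le\mu_j+\frac{j^2}{50}\int|\eta u_j|^2 .
\]
Since $\eta u_j\in H_j$, the left side is at most $2\mu_j$. Hence
\begin{equation}\label{agmon}
\|u_j\|_{H^1(B_5\setminus\overline{\mathcal T})}\le Ce^{-cj}.
\end{equation}

{\bf 1.} After a translation and a dilation we may assume $\overline B_5\subset\Omega\setminus\overline\omega$. Take $\chi\in C_c^\infty(B_5)$ with $\chi=1$ on $B_3$, and put $f_j:=\chi u_j$. Then $f_j\in D(A)$ and $f_j=0$ in $\omega$. By \eqref{agmon}, $\|f_j\|\to1$ and $\|(A-\mu_j)f_j\|\le Ce^{-cj}$. Since $A\ge0$, Duhamel's formula gives
\[
\|e^{-tA}f_j-e^{-\mu_jt}f_j\|\le Cte^{-cj}.
\]
Null controllability at time $T$ is equivalent to an observability inequality. Applied to the real and imaginary parts of $f_j$, that inequality would give $e^{-\mu_jT}\le C_Te^{-cj}$. This is false for large $j$, because $\mu_j=o(j)$ when $K>1$.

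{\bf 2.} Take $K<(n-1)/p$. The function $u_j$ satisfies \eqref{ineq} with $W=0$ and $V=\mu_j/a$, and $\|V\|_p\le Cj^{2-K}$. By \eqref{agmon} and \eqref{moser}, $|u_j|\le Ce^{-cj}$ on $B_1\cup(B_4\setminus B_2)$. The normalization then gives $\sup_{B_4}|u_j|=\sup_{B_2}|u_j|\ge c$ for large $j$. So \eqref{3b} would imply $j\le Cj^{(2-K)\gamma}$, that is, $\gamma\ge1/(2-K)$. Letting $K$ tend to $(n-1)/p$ proves the claim.
\end{proof}

\begin{Remark}
Three cases are left open: the endpoint $p=n-1$; the range $n-1<p\le\frac32(n-2)$ when $n\ge5$; and critical potentials $1/(ab)\sim|x-x_0|^{-2}$, which are excluded by Hypothesis \ref{H1}. Also, $n-1$ is the threshold for the whole class $1/a\in L^p$, not for each coefficient. For the point degeneracy $a=|x-x_0|^K$ in dimensions $3$ and $4$, Theorem \ref{obs} covers only $K<n/(n-1)$.
\end{Remark}

\end{document}
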